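\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\image}{\mathrm{Im}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\uS}{\mathbf{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}

\begin{document}

\title[Short proofs of two counter-examples]
{Short proofs of two counter-examples\\ in Parametric Geometry of Numbers}
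\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivard-Cooke and Roy showed that, from dimension $n=4$ on, a spectrum
of exponents of Diophantine approximation to points of $\bR^n$ need
not be closed under coordinate-wise minimum, and need not be
semi-algebraic. We derive both results from one elementary lemma on
the meetings of the second and third components of an $n$-system. The
proofs also show that four exponents suffice for each counter-example,
in every dimension $n\ge 4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Exponents of Diophantine approximation quantify how closely a point of
$\bR^n$ can be approached by rational subspaces. They constrain one
another, and the set of values that a family of them can take
simultaneously is called its spectrum. This note concerns the possible
shapes of such a set.

We use the framework of Roy \cite{R2017}, which rests on the parametric
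geometry of numbers of Schmidt and Summerer \cite{SS2009,SS2013}. For
a non-zero $\uu\in\bR^n$ and $q\ge0$, let $\uL_\uu(q)\in\bR^n$ list the
logarithms of the successive minima, with respect to $\bZ^n$, of the
convex body
\[
 \{\ux\in\bR^n\,;\,\|\ux\|\le1,\ |\ux\cdot\uu|\le e^{-q}\}.
\]
Given a linear map $T=(T_1,\dots,T_m)\colon\bR^n\to\bR^m$ and a map
$\uL\colon[q_0,\infty)\to\bR^n$, put
\[
 \mu_T(\uL)=(\mu_{T_1}(\uL),\dots,\mu_{T_m}(\uL))
 \quad\text{where}\quad
 \mu_{T_j}(\uL)=\liminf_{q\to\infty}\frac{T_j(\uL(q))}{q}.
\]
The \emph{spectrum} $\image^*(\mu_T)$ of $T$ is the set of points
$\mu_T(\uL_\uu)$ for which the coordinates of $\uu$ are
$\bQ$-linearly independent.

Roy proved in \cite{R2017} that all spectra are compact and connected,
and that for $n=3$ they are also semi-algebraic and closed under
coordinate-wise minimum. Rivard-Cooke and Roy \cite{RR2020} then found
a map $\bR^4\to\bR^5$ whose spectrum is not closed under the minimum.
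For each $n\ge4$, they also found a map $\bR^n\to\bR^{n+1}$ whose
spectrum meets a line in an explicit countably infinite set, and so is
not semi-algebraic. We give short proofs of these results in their
exact form. The only external input is the description of spectra by
$n$-systems, recalled as Theorem~\ref{thm:roy}.

The main simplification concerns the second result. In
\cite[\S5]{RR2020}, an $n$-system is rescaled, a limit is extracted by
the Arzel\`a--Ascoli theorem, this limit is shown to be an $n$-system on
a suitable interval, and its graph is determined case by case. We
replace these steps by the single chain of inequalities
\eqref{eq:key}, applied to the given system. For the first result, we
keep the contraction idea of \cite[Lemmas 4.4 and 4.6]{RR2020}. We
apply it only between meetings of the second and third components, and
we normalize by the first component rather than by the parameter $q$.
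This removes most of the estimates. The systems that serve as examples
are those of \cite{RR2020}, up to repeating a coordinate or varying the
length of the stages, and so are the linear forms, up to small changes.

As a by-product, each property fails for a map $\bR^n\to\bR^4$ whenever
$n\ge4$ (Corollary~\ref{cor:min} and Theorem~\ref{thm:four}). Appending
zero forms gives examples for all $m\ge4$. Rivard-Cooke and Roy ask for
the least possible $m$, and in \cite{RR2025} they propose a candidate
for a non-semi-algebraic spectrum with $m=2$. We do not settle the
cases $m=2$ and $m=3$.

\section{Spectra and $n$-systems}
\label{sec:pgn}

The following notion goes back to \cite{SS2013}. Our wording is
equivalent to \cite[Definition 2.1]{R2017}.

\begin{definition}
An \emph{$n$-system} on $[q_0,\infty)$ is a continuous map
$\uP=(P_1,\dots,P_n)$ from $[q_0,\infty)$ to $\bR^n$ such that:
\begin{itemize}
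\item[(S1)] $0\le P_1(q)\le\cdots\le P_n(q)$ and
  $P_1(q)+\cdots+P_n(q)=q$ for all $q\ge q_0$;
\item[(S2)] some sequence tending to infinity cuts $[q_0,\infty)$ into
  intervals on each of which one component has slope $1$ and the others
  are constant;
\item[(S3)] if $P_\ell$ has slope $1$ just before $q$ and $P_k$ has
  slope $1$ just after $q$, with $\ell<k$, then
  $P_\ell(q)=\cdots=P_k(q)$.
\end{itemize}
It is \emph{proper} if $P_1$ is unbounded.
\end{definition}

The main theorem of \cite{R2015} has the following consequence
\cite[Theorem 3.1]{R2017}.

\begin{theorem}[Roy]
\label{thm:roy}
For any linear map $T\colon\bR^n\to\bR^m$, we have
\[
 \image^*(\mu_T)=\{\mu_T(\uP)\,;\,\uP\text{ is a proper $n$-system}\}.
\]
\end{theorem}

To describe examples, it is convenient to let equal coordinates rise
together. A \emph{move} raises a block $x_k=\cdots=x_\ell$ of coordinates
of a point $0\le x_1\le\cdots\le x_n$ by a common positive amount,
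without disturbing the order. Consider an infinite succession of moves
along which $x_1$ tends to infinity. Suppose that, whenever a block
$\{k,\dots,\ell\}$ is followed by a block $\{k',\dots,\ell'\}$ with
$\ell'>k$, we have $x_k=\cdots=x_{\ell'}$ between the two moves. We call
the resulting polygonal path $\uP$, parametrized by the sum of the
coordinates, an \emph{admissible path}.

For such a path, $\mu_T(\uP)$ belongs to $\image^*(\mu_T)$. Indeed, cut
each move into finitely many steps of height at most $1$, and perform
each step one coordinate at a time, in the order $\ell,\ell-1,\dots,k$.
The moving index then increases only between two steps, from $k$ to
$\ell$ or to $\ell'$, and (S3) holds there. This gives a proper
$n$-system at bounded distance from $\uP$. (This is the approximation
of generalized $n$-systems from \cite[\S4]{R2016}.)

\section{The passes of an $n$-system}
\label{sec:passes}

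From now on, we fix $n\ge4$. Let $\uP$ be a proper $n$-system and let
$1\le j<n$. The sum $M_j=P_1+\cdots+P_j$ has slopes $0$ and $1$. We say
that $q$ is a \emph{$j$-pass} if the slope of $M_j$ drops from $1$ to
$0$ at $q$. The name comes from Ghidelli's ball game, described in
\cite[\S2]{RR2020}. Cutting the domain at such points is a standard
device (see \cite{RR2020,RR2025}), and parts (i) and (ii) below are
well known.

\begin{lemma}
\label{lem:pass}
With this notation, the following properties hold.
\begin{itemize}
\item[(i)] The $j$-passes form an increasing sequence tending to
  infinity, and $P_j=P_{j+1}$ at each of them.
\item[(ii)] Between consecutive $j$-passes $s<t$ lies a point $r$ such
  that $P_1,\dots,P_j$ are constant on $[s,r]$ and $P_{j+1},\dots,P_n$
  are constant on $[r,t]$.
\item[(iii)] Take $j=2$ in {\rm(ii)}, and put $\ux=\uP(s)$ and
  $\uy=\uP(t)$. Then $x_2=x_3$, $y_2=y_3$ and
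  $\uP(r)=(x_1,x_2,y_3,\dots,y_n)$. Moreover,
  \[
   y_1>x_1\ \Longrightarrow\ y_1\ge x_2,
   \qquad\qquad
   y_4>x_4\ \Longrightarrow\ y_3\ge x_4.
  \]
\end{itemize}
\end{lemma}

\begin{proof}
As $P_1$ and $P_n$ are unbounded, $M_j$ takes both slopes beyond any
given point. So (i) follows from (S2) and (S3). In (ii), the slope of
$M_j$ is $0$ just after $s$, is $1$ just before $t$, and never drops in
between. We take for $r$ the point where it rises.

In (iii), only the two implications remain to be proved. If $y_1>x_1$,
then $M_1$ has slope $1$ somewhere in $(s,t)$. Like $M_2$, it has slope
$0$ just after $t$. So there is a $1$-pass $u\in(s,t]$, and
$y_1\ge P_1(u)=P_2(u)\ge x_2$. If $y_4>x_4$, then $M_3$ has slope $0$
somewhere in $(s,t)$. Like $M_2$, it has slope $1$ just before $s$. So
there is a $3$-pass $u\in[s,t)$, and $y_3\ge P_3(u)=P_4(u)\ge x_4$.
\end{proof}

\section{Spectra that are not closed under the minimum}
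\label{sec:min}

Fix real numbers $1<\alpha<\beta$ and put $c=(\beta-1)/(\alpha-1)>1$.
Define
\[
 f(\ux)=\beta x_1-x_2,\qquad
 g(\ux)=c(x_n-x_2),\qquad
 h(\ux)=c(x_n-x_3),
\]
and let $T\colon\bR^n\to\bR^4$ be the map
\[
 T=(g-f,\ \alpha f-h,\ g,\ -h).
\]
The table gives the values of $f$, $g$ and $h$, divided by $\beta-1$,
at six points of $\bR^n$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ccc}
 & f & g & h\\ \hline
 A_1=(1,1,1,\alpha,\dots,\alpha) & 1 & 1 & 1\\
 A_2=(1,1,\alpha,\alpha,\dots,\alpha) & 1 & 1 & 0\\
 A_3=(1,1,\alpha,\alpha^2,\dots,\alpha^2) & 1 & \alpha+1 & \alpha\\ \hline
 B_1=(1,\beta,\beta,\dots,\beta) & 0 & 0 & 0\\
 B_2=(1,\beta,\beta^2,\dots,\beta^2) & 0 & c\beta & 0\\
 B_3=(\beta,\beta,\beta^2,\dots,\beta^2) & \beta & c\beta & 0
\end{array}
\]

Let $\uR$ be the path through $A_1,A_2,A_3,\alpha A_1,\alpha A_2,\dots$,
which moves the blocks $\{3\}$, $\{4,\dots,n\}$, $\{1,2\}$ in turn. Let
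$\uS$ be the path through $B_1,B_2,B_3,\beta B_1,\beta B_2,\dots$, which
moves the blocks $\{3,\dots,n\}$, $\{1\}$, $\{2\}$ in turn. Both are
admissible. Write $\bar A$ for a point $A$ divided by the sum of its
coordinates. Then $\uR(q)/q$ goes indefinitely around the triangle
$\bar A_1\bar A_2\bar A_3$, and $\uS(q)/q$ around
$\bar B_1\bar B_2\bar B_3$. So, by the table, the spectrum of $T$
contains the points
\[
 \mu_T(\uR)=(0,0,a,-b) \et \mu_T(\uS)=(0,0,0,0)
\]
for some $a,b>0$. Their minimum $(0,0,0,-b)$ is excluded by the next
result.

\begin{theorem}
\label{thm:min}
Let $\uP$ be a proper $n$-system with
\[
 \mu_{g-f}(\uP)\ge0,\quad \mu_{\alpha f-h}(\uP)\ge0 \et \mu_g(\uP)=0.
\]
Then $h(\uP(q))/q$ tends to $0$ as $q\to\infty$.
\end{theorem}

In view of Theorem \ref{thm:roy}, this gives the first counter-example.

\begin{corollary}
\label{cor:min}
For each $n\ge4$, the spectrum of\/ $T\colon\bR^n\to\bR^4$ contains
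$\mu_T(\uR)$ and $\mu_T(\uS)$ but not their coordinate-wise minimum.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:min}]
By hypothesis, we have $f\le g+o(q)$ and $h\le\alpha f+o(q)$ at the point
$\uP(q)$. Let $s<t$ be consecutive $2$-passes, with $r$, $\ux$, $\uy$ as
in Lemma~\ref{lem:pass}. Since $g(\uy)=h(\uP(r))$ and
$f(\uP(r))=f(\ux)$, we get, as $s\to\infty$,
\begin{equation}
\label{eq:step}
 f(\uy)\le g(\uy)+o(t)\le\alpha f(\ux)+o(t).
\end{equation}
The error terms are $o(y_1)$, because $h(\uy)\le\alpha f(\uy)+o(t)$
gives
\[
 t/n\le y_n\le c(y_n-y_2)+\alpha y_2\le\alpha\beta y_1+o(t).
\]
Fix $\epsilon$ with $0<\epsilon<\beta-\alpha$, and call a $2$-pass $q$
\emph{good} if $f(\uP(q))\le\epsilon P_1(q)$.

There are arbitrarily large good $2$-passes. Indeed, as $\mu_g(\uP)=0$
and $P_n(q)\ge q/n$, we have $\limsup P_2/P_n=1$. This ratio is
non-increasing on $[s,r]$ and non-decreasing on $[r,t]$, so its maximum
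on $[s,t]$ is reached at $s$ or $t$. Hence $g(\uy)=o(t)$ along some
unbounded sequence of $2$-passes $t$. By the first inequality in
\eqref{eq:step}, these are eventually good.

Next, if $s$ is good and large enough, then $t$ is good. When $y_1=x_1$,
this holds because $f(\uy)\le f(\ux)$. Otherwise,
Lemma~\ref{lem:pass}~(iii) gives $y_1\ge x_2\ge(\beta-\epsilon)x_1$,
and then \eqref{eq:step} yields
\[
 f(\uy)\le\frac{\alpha}{\beta-\epsilon}\,\epsilon y_1+o(y_1)
 \le\epsilon y_1.
\]

Thus every large $2$-pass $s$ is good. For $q\in[s,r]$, it follows that
\[
 0\le h(\uP(q))\le\alpha f(\ux)+o(q)\le\alpha\epsilon q+o(q).
\]
As $h(\uP(q))$ is constant on $[r,t]$, we obtain
$\limsup h(\uP(q))/q\le\alpha\epsilon$. Letting $\epsilon$ tend to $0$
ends the proof.
\end{proof}

\begin{remark}
For $n=4$, this contains Theorem 4.1 and Corollary 4.2 of \cite{RR2020}.
Let $\cK(\uP)$ be the convex hull of the limit points of $\uP(q)/q$, so
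that $\mu_F(\uP)=\min F(\cK(\uP))$ for each linear form $F$. Let $\cK$
be the convex hull of $\bar A_1,\bar A_2,\bar A_3,\bar B_1$ and
$(0,0,\frac12,\frac12)$. The theorem in question states that
$\bar B_1\in\cK(\uP)\subseteq\cK$ forces $x_3=x_4$ on $\cK(\uP)$. Now
$g-f$, $\alpha f-h$ and $g$ are non-negative at these five points, and
$g(\bar B_1)=0$, so Theorem~\ref{thm:min} applies. The corollary
follows from ours by projection, since four of the five forms used
there are positive multiples of the components of $T$.
\end{remark}

\section{Spectra that are not semi-algebraic}
\label{sec:semi}

Fix $\alpha>1$, and let $\bN_+=\{1,2,\dots\}$. In this section we put
$\beta=1+\alpha+\cdots+\alpha^{n-2}$, and $T\colon\bR^n\to\bR^{n+1}$
denotes the map with components
\begin{align*}
 T_1(\ux)&=x_1, &
 T_j(\ux)&=\alpha x_j-x_{j+1}\quad(2\le j\le n-1),\\
 T_n(\ux)&=x_n-\alpha^{n-3}x_2, &
 T_{n+1}(\ux)&=x_n-\alpha^{n-2}x_1.
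\end{align*}
The result to be proved is \cite[Theorem 5.1]{RR2020}.

\begin{theorem}[Rivard-Cooke and Roy]
\label{thm:semi}
The real numbers $\theta$ with $(\theta,0,\dots,0)\in\image^*(\mu_T)$
form the set
\[
 E=\{0\}\cup\{(1+\alpha^m\beta)^{-1}\,;\,m\in\bN_+\}.
\]
Consequently, $\image^*(\mu_T)$ is not semi-algebraic.
\end{theorem}

The last assertion holds because a semi-algebraic set meets a line in
finitely many points and intervals, whereas $E$ is countably infinite.

For eventually positive functions or sequences $F$ and $G$, we write
$F\lesssim G$ if $\limsup F/G\le1$, and $F\sim G$ if $\lim F/G=1$. The
integer $m$ comes from the following lemma, in which
$\alpha^\infty=\infty$.

\begin{lemma}
\label{lem:power}
Let $\uP$ be a proper $n$-system with
\begin{equation}
\label{eq:hyp}
 \max\{\alpha^2P_1,\alpha P_2\}\lesssim P_4\lesssim\alpha^2P_2,
\end{equation}
and let $q_1<q_2<\cdots$ be its $1$-passes. Then there is an
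$m\in\bN_+\cup\{\infty\}$ such that
\[
 \limsup_{i\to\infty}\frac{P_1(q_{i+1})}{P_1(q_i)}=\alpha^m.
\]
\end{lemma}

\begin{proof}
Let $v_1<v_2<\cdots$ be the distinct values taken by $P_4$ at the
$2$-passes. For each $k$, there are consecutive $2$-passes $s<t$ with
$x_4=v_k$ and $y_4=v_{k+1}$, in the notation of
Lemma~\ref{lem:pass}~(iii). That lemma gives $x_4\le y_3$. Applying
\eqref{eq:hyp} at $r$, $s$ and $t$, in this order, we find that
\begin{equation}
\label{eq:key}
 y_4\lesssim\alpha^2x_2\lesssim\alpha x_4\le\alpha y_3=\alpha y_2
 \lesssim y_4
\end{equation}
as $k\to\infty$. All these terms are therefore equivalent, and in
particular $v_{k+1}\sim\alpha v_k$.

Just before a $1$-pass $q_i$, the sum $M_2$ has slope $1$. It keeps this
slope up to the first $2$-pass $t_i\ge q_i$, so $P_3$ and $P_4$ are
constant on $[q_i,t_i]$. Thus $P_4(q_i)=v_{k_i}$ for some index $k_i$.
Since $P_1(q_i)=P_2(q_i)$, the hypothesis \eqref{eq:hyp} gives
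$v_{k_i}\sim\alpha^2P_1(q_i)$, whence
\[
 P_1(q_{i+1})/P_1(q_i)\sim v_{k_{i+1}}/v_{k_i}.
\]
The integers $k_i$ are non-decreasing and unbounded, so
$m=\limsup(k_{i+1}-k_i)$ lies in $\bN_+\cup\{\infty\}$. The conclusion
follows, because $(v_k)$ is increasing and $v_{k+d}/v_k\to\alpha^d$ for
each fixed $d\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Let $\uP$ be a proper $n$-system with $\mu_T(\uP)=(\theta,0,\dots,0)$.
Then $T_j(\uP(q))\ge-o(q)$ for $2\le j\le n+1$. The indices $j<n$ give
$q/n\le P_n(q)\le\alpha^{n-2}P_2(q)+o(q)$. So the errors $o(q)$ are
negligible compared with $P_2,\dots,P_n$, and we obtain
\[
 \max\{\alpha^{n-2}P_1,\alpha^{n-3}P_2\}
 \lesssim P_n\lesssim\alpha P_{n-1}\lesssim\cdots
 \lesssim\alpha^{n-2}P_2.
\]
As $n\ge4$, one term of this chain is $\alpha^{n-4}P_4$, and so
\eqref{eq:hyp} holds. At the $1$-passes $q_i$, the two ends of the chain
coincide, so that
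\begin{equation}
\label{eq:sum}
 (P_2+\cdots+P_n)(q_i)\sim\beta P_1(q_i).
\end{equation}
For $i$ large and $q\in[q_i,q_{i+1}]$, monotonicity gives
\[
 \frac{q}{P_1(q)}=1+\frac{(P_2+\cdots+P_n)(q)}{P_1(q)}
 \le1+\frac{(P_2+\cdots+P_n)(q_{i+1})}{P_1(q_i)},
\]
with equality at the point $r$ of Lemma~\ref{lem:pass}~(ii) for $j=1$.
By \eqref{eq:sum} and Lemma~\ref{lem:power}, we conclude that
$\limsup q/P_1(q)=1+\alpha^m\beta$ with $m\in\bN_+\cup\{\infty\}$. Hence
$\theta\in E$.

For the converse, put $X(a,b)=(a,b,\alpha b,\dots,\alpha^{n-2}b)$ for
$0<a\le b$. A \emph{round} leads from $X(a,b)$ to $X(a,\alpha b)$ by
raising $x_2,x_3,\dots,x_n$, in this order, to $\alpha$ times their
values. Given $m_1,m_2,\ldots\in\bN_+$, we build a path $\uP$ in stages,
starting from $X(1,1)$. The $i$-th stage begins at a point $X(a,a)$,
performs $m_i$ rounds, and then raises $x_1$ to reach
$X(\alpha^{m_i}a,\alpha^{m_i}a)$. The moving index only increases from
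some $j$ to $j+1$, when $x_j$ has just reached $x_{j+1}$. So $\uP$ is a
proper $n$-system.

The forms $T_2,\dots,T_{n+1}$ are non-negative at each point $X(a,b)$,
hence while $x_1$ moves. They are also non-negative during the round
which starts at $X(a,b)$. Indeed, $x_{j+1}$ is raised after $x_j$ for
$2\le j<n$, and we have $x_1\le b$, $x_2\le\alpha b$ and
$x_n\ge\alpha^{n-2}b$ throughout. Moreover, $T_n$ vanishes after the
first move of each round, and the other $T_j$ with $j\ge2$ vanish at
the start of each stage. Finally, the minimum of $P_1(q)/q$ over the
$i$-th stage is reached when $x_1$ starts to move, and equals
$(1+\alpha^{m_i}\beta)^{-1}$. Therefore
\[
 \mu_T(\uP)
 =\Big(\liminf_{i\to\infty}\,(1+\alpha^{m_i}\beta)^{-1},0,\dots,0\Big).
\]
The choices $m_i=m$ and $m_i=i$ produce all elements of $E$.
\end{proof}

Since \eqref{eq:hyp} consists of only three inequalities, the number of
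forms can be made independent of $n$.

\begin{theorem}
\label{thm:four}
Theorem \ref{thm:semi} remains true when $\beta$ is replaced by
$\beta'=1+\alpha+(n-3)\alpha^2$ and $T$ by the map
$T'\colon\bR^n\to\bR^4$ given by
\[
 T'(\ux)=(x_1,\ \alpha^2x_2-x_n,\ x_4-\alpha x_2,\ x_4-\alpha^2x_1).
\]
\end{theorem}

\begin{proof}
Let $\uP$ be a proper $n$-system with $\mu_{T'}(\uP)=(\theta,0,0,0)$.
Then $q/n\le P_n(q)\le\alpha^2P_2(q)+o(q)$ and, as before,
\[
 \max\{\alpha^2P_1,\alpha P_2\}\lesssim P_4\le P_n\lesssim\alpha^2P_2.
\]
So \eqref{eq:hyp} holds, and $P_j(q_i)\sim\alpha^2P_1(q_i)$ for
$4\le j\le n$. By \eqref{eq:key}, we have $P_4\sim\alpha P_3$ at the
first and at the last $2$-pass where $P_4=v_k$, as $k\to\infty$. Since
$P_3$ is monotone, this holds along all $2$-passes. Since $P_3$ and
$P_4$ take the same values at $q_i$ as at the $2$-pass $t_i$, we get
$P_3(q_i)\sim\alpha P_1(q_i)$. Thus \eqref{eq:sum} holds with $\beta'$
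in place of $\beta$, and $\theta$ is computed as above.

Conversely, take the $4$-system built in the preceding proof, and repeat
its last coordinate to obtain an admissible path $\uP$ in $\bR^n$.
Along it, the last three components of $T'$ agree with the forms
$\alpha T_2+T_3$, $T_4$ and $T_5$ of dimension $4$. So they are
non-negative and each vanishes at some point of every stage. The
minimum of $P_1(q)/q$ over the $i$-th stage is now
$(1+\alpha^{m_i}\beta')^{-1}$, and the same choices of $m_i$ give all
the required values.
\end{proof}

\end{document}
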